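\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
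\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{que}[prop]{Question}
\newtheorem{expl}[prop]{Example}

\title{Fourfold singularities of large local volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a klt fourfold singularity of local volume greater than $128$, half that of a smooth point, is a hypersurface singularity. The constant is optimal. We classify the singularities of local volume at least $128$ and find that exactly seven volumes occur. As applications, we show that there are exactly four Sasaki--Einstein $7$-manifolds with at least half the volume of the round sphere, and we restrict the singularities of K-semistable Fano fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

The local volume $\hvol(x,X)$ of an $n$-dimensional klt singularity, defined by C.~Li \cite{Li18}, is the algebraic counterpart of the volume density of a K\"ahler--Einstein metric. Its largest value $n^n$ characterizes smooth points \cite{LX19}, and its values can accumulate only at $0$ \cite{XZ24}. A basic problem is to find the first terms of this decreasing sequence of values, together with the singularities that realize them. Spotti and Sun \cite{SS17} predicted that the second term is $2(n-1)^n$, the volume of the ordinary double point. After the cases of threefolds \cite{LX19}, complete intersections \cite{Liu22} and toric singularities \cite{MS24}, this was proved in general in the recent preprints \cite{OAI26a, OAI26b}. Much more is known in dimension three, where Y.~Liu \cite{Liu25} classified the singularities of local volume at least $9$. In dimension four, non-isolated singularities have local volume at most $\frac{4096}{27}$ \cite{Liu22}, but to our knowledge even the third largest local volume had not been determined.

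The difficulty is to control the embedding dimension. The best previous statement, from \cite{OAI26a}, is that a klt fourfold singularity of local volume at least $162$ is a hypersurface singularity. In this article we find the optimal constant.

\begin{thm}\label{thm:main}
Let $x\in X$ be a klt fourfold singularity that is not a hypersurface singularity. Then $\hvol(x,X)\leq 128$. Equality holds exactly for the cyclic quotient singularities of types $\frac12(1,1,1,1)$ and $\frac12(1,1,1,0)$.
\end{thm}

By an inequality of Han \cite{Han26}, a fourfold singularity of local volume greater than $128$ has minimal log discrepancy greater than $2$. The bound in Theorem \ref{thm:main} is therefore predicted by Shokurov's conjectural description of singularities with large minimal log discrepancy \cite{Sho02}. Our proof does not assume that conjecture.

Theorem \ref{thm:main} leads to a complete classification in the upper half of the range of volumes.

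\begin{thm}\label{thm:list}
A klt fourfold singularity $x\in X$ satisfies $\hvol(x,X)\geq 128$ if and only if it is smooth, or of type $\frac12(1,1,1,1)$ or $\frac12(1,1,1,0)$, or analytically isomorphic to
\begin{equation}\label{eq:cA1}
x_1^2+x_2^2+x_3^2+g(y,z)=0,\qquad g\in (y,z)^2.
\end{equation}
In the last case the local volume depends only on the lowest homogeneous part of $g$, up to linear changes of $(y,z)$, and is given by the third column below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{type} & \text{lowest part of } g & \hvol(x,X) & (\alpha,\beta)\\ \hline
\mathrm{(a)} & yz & 162 & (1,1)\\
\mathrm{(b)} & y^2 & \frac{4096}{27}\approx 151.70 & (1,\frac23)\\
\mathrm{(c)} & y^3+z^3 & \frac{2401}{18}\approx 133.39 & (\frac23,\frac23)\\
\mathrm{(d)} & y^2z & \frac{117+165\sqrt{33}}{8}\approx 133.11 & (\frac{\sqrt{33}-3}{4},\frac{7-\sqrt{33}}{2})\\
\mathrm{(e)} & y^3 & \frac{32000}{243}\approx 131.69 & (\frac23,\frac59)\\
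\mathrm{(f)} & \text{degree}\geq 4, \text{ or } g=0 & 128 & (\frac12,\frac12)
\end{array}
\]
It is computed by the monomial valuation with weights $(1,1,1,\alpha,\beta)$. In particular, the seven largest local volumes in dimension four are $256$ and the six numbers in the table.
\end{thm}

Our first application is to Sasaki--Einstein metrics, normalized to have the same Ricci curvature as the unit sphere.

\begin{thm}\label{thm:SE}
Up to isometry, there are exactly four compact connected Sasaki--Einstein $7$-manifolds $\Sigma$ with $\Vol(\Sigma)\geq\frac12\Vol(S^7)$. They are $S^7$, the Stiefel manifold $SO(5)/SO(3)$, the link of $x_1^2+x_2^2+x_3^2+y^3+z^3=0$, and $\bR\bP^7$. The ratios $\Vol(\Sigma)/\Vol(S^7)$ are $1$, $\frac{81}{128}$, $\frac{2401}{4608}$ and $\frac12$, respectively.
\end{thm}

All four metrics were known, the third by \cite{LST25}. What is new is that there are no others. The second application uses the comparison between local and global volumes from \cite{Liu18}.

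\begin{thm}\label{thm:Fano}
Let $X$ be a K-semistable $\bQ$-Fano fourfold.
\begin{enumerate}
\item If $(-K_X)^4>\frac{625}{2}$, then every singular point of $X$ is a hypersurface double point of one of the types \textup{(a)--(e)}.
\item If $(-K_X)^4\geq 326$, then only types \textup{(a)} and \textup{(b)} occur. If $(-K_X)^4\geq 371$, then only ordinary double points occur.
\item If $(-K_X)^4>\frac{625}{4}$, then at any point where a $\bQ$-Cartier Weil divisor is not Cartier, its index one cover is smooth or of one of the types \textup{(a)--(e)}.
\end{enumerate}
\end{thm}

The bound in (1) is optimal, see Example \ref{expl:sharp}.

We now describe the proof of Theorem \ref{thm:main}. Its outline is that of \cite{OAI26a}: degenerate to a K-semistable cone, bound the stabilizers of a grading, produce functions of low degree by Poisson summation, apply this to log canonical centers, and pass to a hyperplane section. Write $r$ for the degree of the canonical form and $m$ for the largest order of a stabilizer. The argument of \cite{OAI26a} treats isolated cones with $r>\frac52m$, whereas we must treat possibly non-isolated cones with $r\geq 2m$. Two new ingredients allow us to reach this endpoint. The first is an extremal test function whose real zeros form exactly the lattice $\frac r2\bZ$. It gives a non-vanishing theorem that also identifies the case of equality (Section \ref{sec:Poisson}). The second is to replace the estimate for the log canonical threshold of the maximal ideal by a study of the ideal generated in degrees at most $\frac r2$, with coefficient at most $1$. Non-vanishing excludes its log canonical centers of codimension at least two, and K-semistability controls the divisorial ones. Singular points away from the vertex are handled by the threefold classification in \cite{Liu25}.

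\section{Preliminaries}

We work over $\bC$ and use the terminology of \cite{KM98}. A \emph{singularity} is a closed point on a normal variety, and klt singularities carry no boundary. Smooth points count as hypersurface singularities. An \emph{analytic isomorphism} is an isomorphism of completed local rings.

\subsection{Local volumes}

Let $x\in X$ be an $n$-dimensional klt singularity and $v$ a real valuation centered at $x$. We write $A(v)$ for its log discrepancy and
\[
\vol(v)=\lim_{\lambda\to\infty}\frac{n!}{\lambda^n}\,\ell\bigl(\cO_{X,x}/\{f: v(f)\geq\lambda\}\bigr).
\]
The \emph{local volume} $\hvol(x,X)$ is the infimum of $A(v)^n\vol(v)$ over all such $v$ with $A(v)<\infty$. It is invariant under analytic isomorphisms \cite[Proposition 2.24]{HLQ23}.

\begin{thm}\label{thm:basic}
Let $x\in X$ be an $n$-dimensional klt singularity.
\begin{enumerate}
\item \textup{\cite{LX19}} We have $\hvol(x,X)\leq n^n$, with equality exactly when $x$ is a smooth point.
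\item \textup{\cite{XZ21}} A finite quasi-\'etale Galois cover of singularities multiplies the local volume by its degree.
\item \textup{\cite{BL21}} The local volume is lower semicontinuous in $\bQ$-Gorenstein flat families of klt singularities.
\item \textup{\cite[Theorem 1.7]{LZ21}} If $H\ni x$ is a Cartier divisor with klt singularities, then $\hvol(x,X)/n^n\geq \hvol(x,H)/(n-1)^{n-1}$.
\end{enumerate}
\end{thm}

Equality holds in (4) for $X=H\times\bA^1$. To see this, extend a valuation $v$ on $H$ by giving the new coordinate the weight $A(v)/(n-1)$.

\begin{prop}[{\cite[Proposition 4.1]{Liu25}}]\label{prop:weights}
Let $x\in X$ be a klt singularity given analytically by $f(x_1,\dots,x_{n+1})=0$. Give the variables positive real weights $w_i$, and let $D$ be the least weight of a monomial of $f$. Then $\hvol(x,X)\leq (\sum w_i-D)^n D/\prod w_i$.
\end{prop}

\begin{thm}[{\cite[Theorem 1.2 and Proposition 4.3]{Liu25}}]\label{thm:threefold}
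A Gorenstein klt threefold singularity of local volume greater than $\frac{32}{3}$ is either smooth or a hypersurface double point whose quadratic part has rank at least $3$.
\end{thm}

\subsection{Cones}

\begin{defn}
A \emph{cone} is a normal affine variety $C=\Spec R$ with a grading of $R$ by a finitely generated subgroup $M\subset\bR$, such that $R_0=\bC$ and $R_d=0$ for $d<0$. The torus $T=\Hom(M,\bC^*)$ acts on $C$, not necessarily effectively. We write $o$ for the vertex, $\fm$ for its ideal, and $Z^\circ=Z\setminus\{o\}$ for $Z\subset C$. The valuation $\wt$ sends a function to the least degree of its homogeneous components. If $C$ is Gorenstein, then $\omega_R$ is freely generated by a homogeneous form $\Omega$. We call $r=\deg\Omega$ the \emph{canonical degree}.
\end{defn}

\begin{thm}[{\cite{Blu18, LX18, Xu20, XZ21, XZ25}}]\label{thm:SD}
The local volume of a klt singularity $x\in X$ is computed by a valuation $v$, unique up to scaling. The scheme $C=\Spec\gr_v\cO_{X,x}$ is a klt cone, $\wt$ computes $\hvol(o,C)$, and $\hvol(o,C)=\hvol(x,X)$. After shrinking $X$, there is a flat family over $\bA^1$ with a section, whose fiber over $0$ is $o\in C$ and which is the product family with fiber $x\in X$ away from $0$.
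\end{thm}

We call $C$ the \emph{stable degeneration} of $x\in X$. By semicontinuity, its embedding dimension is at least that of $x\in X$. If $X$ is Gorenstein, then so is $C$. Indeed, we may assume $K_X\sim 0$. The central fiber is a principal prime divisor, so the canonical class of the total space is trivial, and $K_C\sim0$ by adjunction.

We will use the following standard twisting formula. A \emph{divisorial valuation} is a positive multiple of some $\ord_E$, and the trivial valuation has log discrepancy $0$.

\begin{lem}\label{lem:twist}
Let $C$ be a Gorenstein klt cone of canonical degree $r$, and let $v$ be a $T$-invariant valuation that is trivial or divisorial. For $\tau\in\bR$, the formula
\[
v^\tau\Bigl(\sum_d f_d\Bigr)=\min_d\{v(f_d)+\tau d\},\qquad f_d\in R_d,
\]
defines a valuation. If $v$ and $v^\tau$ have centers on $C$, then $A(v^\tau)=A(v)+\tau r$. If $M=\bZ$, $\tau\in\bQ$ and $v$ takes rational values, then $v^\tau$ is trivial or divisorial.
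\end{lem}

\begin{proof}
We may assume that $T$ acts effectively. Then $C$ is equivariantly birational to $Y\times T$, with trivial action on $Y$. We have $\Omega=\chi^r\,\Omega_Y\wedge\Omega_T$, where $\chi^d$ is the character of degree $d$, $\Omega_Y$ is a rational top form on $Y$, and $\Omega_T$ is the invariant top form on $T$. Invariance gives $v(\sum\phi_d\chi^d)=\min\{\nu(\phi_d)+\zeta(d)\}$ for a trivial or divisorial valuation $\nu$ of $\bC(Y)$ and some $\zeta\in\Hom(M,\bR)$. Such a valuation is monomial on the product of a smooth model of $Y$ and a smooth toric variety. Its log discrepancy with respect to $\Omega$ is the sum of $\zeta(r)$ and a term depending only on $\nu$. Twisting preserves $\nu$ and replaces $\zeta(d)$ by $\zeta(d)+\tau d$. All assertions follow.
\end{proof}

\subsection{Log canonical centers and hyperplane sections}

\begin{thm}[{Ambro, Fujino; see \cite[Theorem 11.1]{Fuj11}}]\label{thm:vanishing}
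Let $(Y,\Delta)$ be a projective lc pair and $W$ a union of lc centers, with its reduced structure. If $D$ is Cartier and $D-K_Y-\Delta$ is ample, then $H^i(Y,\cO_Y(D))=H^i(Y,\cI_W(D))=0$ for all $i>0$.
\end{thm}

\begin{lem}\label{lem:section}
Let $x\in X$ be a Gorenstein klt fourfold singularity with maximal ideal $\fm$, and let $\mu:Y\to X$ be a log resolution of $(X,\fm)$. Suppose $A(\ord_F)>1+\ord_F(\fm)$ for every prime divisor $F\subset\mu^{-1}(x)$. Then $x\in X$ is a hypersurface singularity.
\end{lem}

\begin{proof}
Let $H$ be a general hyperplane section through $x$. It is Gorenstein and regular in codimension one, hence normal. Its strict transform $H_Y$ is smooth and transverse to the exceptional divisors, and
\[
K_{H_Y}=\mu^*K_H+\sum_F\bigl(A(\ord_F)-1-\ord_F(\fm)\bigr)F|_{H_Y}.
\]
As $X$ is canonical, all coefficients are non-negative. The preimage of $x$ in $H_Y$ is a union of divisors with positive coefficient. Thus $H$ is canonical and has no crepant divisor with center $x$. By Reid's theorem \cite[Theorem 5.34]{KM98}, such a point is compound Du Val. So $H$ has embedding dimension at most $4$ at $x$, and $X$ has embedding dimension at most $5$.
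\end{proof}

\section{Non-vanishing by Poisson summation}\label{sec:Poisson}

In this section $C=\Spec R$ is a cone with $M=\bZ$, and $b$ is a positive integer such that
\begin{equation}\label{eq:stab}
\text{every point of $C^\circ$ has a stabilizer of order at most $b$ in $\bG_m$.}
\end{equation}
For an invariant closed subvariety $Z\subset C$ of dimension $j\geq1$ and $d\in\bZ$, put
\[
h_Z(d)=\sum_i(-1)^i\dim H^i(Z^\circ,\cO_{Z})_d.
\]
The next lemma and its proof are adapted from \cite{OAI26a}.

\begin{lem}\label{lem:quasi}
For all $d\in\bZ$ we have $h_Z(d)=\sum_\zeta P_\zeta(d)\zeta^d$, where $\zeta$ runs over the roots of unity of order at most $b$ and each $P_\zeta$ is a polynomial of degree at most $j-1$.
\end{lem}

\begin{proof}
By Serre's formula \cite[Theorem 4.4.3]{BH98}, $h_Z$ agrees on all of $\bZ$ with the Hilbert quasi-polynomial of $R/I_Z$, which has degree $j-1$. It remains to show that the Hilbert series $H(t)$ of $R/I_Z$ has no pole at a root of unity of order $k>b$. By \eqref{eq:stab}, no point of $Z^\circ$ is fixed by $\mu_k$. Hence $o$ is the zero set in $Z$ of finitely many homogeneous functions whose degrees $d_i$ are not divisible by $k$. Their Koszul homology has finite length, so $H(t)\prod(1-t^{d_i})$ is a polynomial. No factor $1-t^{d_i}$ vanishes at a root of unity of order $k$.
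\end{proof}

The test function in the following proof is of the same kind as the optimal function for the one-dimensional Cohn--Elkies bound \cite{CE03}.

\begin{prop}\label{prop:Poisson}
Suppose that every integer $d\notin b\bZ$ satisfies
\[
\begin{cases}
h_Z(d)\geq0 & \text{if } d>b,\\
h_Z(d)=0 & \text{if } -(j-1)b<d<b,\\
(-1)^{j-1}h_Z(d)\geq0 & \text{if } d<-(j-1)b.
\end{cases}
\]
Then $h_Z(d)=0$ for all $d\notin b\bZ$.
\end{prop}

\begin{proof}
Consider the entire function
\[
\psi(y)=\frac{\sin^2(\pi y/b)}{\prod_{i=-1}^{j-1}(y+ib)}.
\]
Its set of real zeros is $b\bZ$. Let $P$ be a polynomial of degree at most $j-1$ and put $G=P\psi$. Then $G$ has exponential type at most $2\pi/b$ and is $O(y^{-2})$ on the real line. By the Paley--Wiener theorem, the continuous function $\widehat G(t)=\int_\bR G(y)e^{-2\pi \sqrt{-1}\,ty}\,dy$ vanishes for $|t|\geq1/b$. Poisson summation over $b\bZ$ then gives
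\[
\widehat G(0)=\sum_{k\in\bZ}\widehat G(k/b)=b\sum_{k\in\bZ}G(kb)=0.
\]
Now let $\zeta=e^{2\pi\sqrt{-1}\,\phi}$ have order at most $b$. For $k\in\bZ$, the number $k-\phi$ is either zero or of absolute value at least $1/b$. Poisson summation over $\bZ$ gives
\[
\sum_{d\in\bZ}G(d)\zeta^d=\sum_{k\in\bZ}\widehat G(k-\phi)=0.
\]
By Lemma \ref{lem:quasi} we conclude that $\sum_{d\in\bZ}h_Z(d)\psi(d)=0$.

We have $\psi(y)\geq0$ for $y>b$, and $(-1)^{j-1}\psi(y)\geq0$ for $y<-(j-1)b$. So every term of the last sum is non-negative, and therefore zero.
\end{proof}

To apply this to lc centers we need a graded form of Theorem \ref{thm:vanishing}.

\begin{lem}\label{lem:graded}
Assume that $C$ is Gorenstein klt, of dimension $n$ and canonical degree $r$. Let $B=\gamma\dv(u)$, where $u\in R$ is nonzero and homogeneous and $\gamma\in\bQ_{>0}$. Suppose that $(C^\circ,B)$ is lc, and let $Z$ be the closure of one of its lc centers. Then for $d>\gamma\deg u-r$, the map $R_d\to H^0(Z^\circ,\cO_Z)_d$ is surjective and $H^i(Z^\circ,\cO_Z)_d=0$ for $i>0$.
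\end{lem}

\begin{proof}
There are finitely many lc centers, so $Z$ is invariant. Choose $N>0$ such that $R_N$ has no common zero on $C^\circ$, and take general $u_1,\dots,u_n\in R_N$. They have no common zero on $C^\circ$, none of them vanishes on all of $Z$, and $(C^\circ,B+\sum\dv(u_i))$ is lc. Put
\[
R'=R[y_1,\dots,y_n]/(y_i^N-u_i),\qquad \deg y_i=1,
\]
and let $\pi:C'=\Spec R'\to C$ be the projection. Then $C'$ is a Gorenstein cone of canonical degree $r-n(N-1)$, and $(C'^\circ,\pi^*B)$ is lc by the ramification formula. The map $\pi$ is flat, and \'etale over the generic point of $Z$. So the scheme $\pi^{-1}(Z^\circ)$ is reduced and is a union of lc centers.

The $y_i$ have degree one and no common zero on $C'^\circ$. Thus $C'^\circ$ is the $\bG_m$-bundle of an ample line bundle $L$ on $Y=\Proj R'$. The divisor $\pi^*B$ descends to a boundary $\Delta$ with $(Y,\Delta)$ lc and
\[
K_Y+\Delta\sim_\bQ\bigl(n(N-1)-r+\gamma\deg u\bigr)L,
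\]
and $\pi^{-1}(Z^\circ)$ descends to a union $W$ of lc centers. The graded $R$-module $I_ZR'$ has $(y_1\cdots y_n)^{N-1}I_Z$ as a direct summand. Hence $H^i(C^\circ,\cI_Z)_d$ is a direct summand of $H^i(Y,\cI_W\otimes L^{d+n(N-1)})$. By Theorem \ref{thm:vanishing}, this vanishes for $i>0$ and $d>\gamma\deg u-r$. The same argument applies to $H^i(C^\circ,\cO_C)_d$, and the long exact sequence finishes the proof.
\end{proof}

\begin{prop}\label{prop:nonvanishing}
Assume that $C$ is a Gorenstein klt fourfold of canonical degree $2b$. Let $\fa\subset R$ be the ideal generated by all $R_d$ with $0<d\leq b$.
\begin{enumerate}
\item Either $R_d\neq0$ for some $0<d<b$, or $R_d=0$ for all $d\notin b\bZ$.
\item Suppose that $\fa\neq0$ and that $(C^\circ,\fa^c)$ is lc for a rational number $0<c\leq1$. Then every lc center of $(C^\circ,\fa^c)$ is a divisor.
\end{enumerate}
\end{prop}

\begin{proof}
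(1) Local duality gives $h_C(d)=\dim R_d-\dim R_{-d-2b}$. If $R_d=0$ for $0<d<b$, then Proposition \ref{prop:Poisson} applies with $j=4$ and gives the second alternative.

(2) Let $f_1,\dots,f_l$ be homogeneous generators of $\fa$, of degrees $d_i\leq b$. Choose $N\geq2$ such that $R_N$ has no common zero on $C^\circ$, and put
\[
\Lambda=\sum_i f_i^NR_{N(b-d_i)}\subset R_{Nb}.
\]
On a log resolution of $(C^\circ,\fa)$, the space $\Lambda$ generates the pullback of $\fa^N$. Take a general $u\in\Lambda$ and set $B=\frac cN\dv(u)$. By Bertini's theorem, $(C^\circ,B)$ is lc and has the same lc centers as $(C^\circ,\fa^c)$.

Let $Z$ be the closure of such a center. Since $cb-2b\leq -b$, Lemma \ref{lem:graded} applies to all $d>-b$. Every element of $\fa$ vanishes on $Z$, so
\begin{equation}\label{eq:gap}
H^0(Z^\circ,\cO_Z)_d=0\qquad\text{for } 0<d\leq b.
\end{equation}

If $\dim Z=1$, then $Z^\circ$ is an orbit with stabilizer $\mu_k$ for some $k\leq b$. It carries a nonzero function of degree $k$, which contradicts \eqref{eq:gap}.

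Suppose $\dim Z=2$. Then $H^0(Z^\circ,\cO_Z)$ lies in the normalization of $R/I_Z$, so it is zero in negative degrees and equals $\bC$ in degree $0$. The only other cohomology group is $H^1(Z^\circ,\cO_Z)$, which is zero in degrees $d>-b$. Together with \eqref{eq:gap}, this verifies the hypotheses of Proposition \ref{prop:Poisson} for $j=2$. It also shows that $h_Z(0)=1$, that $h_Z(b)=0$, and that $h_Z(d)=\dim(R/I_Z)_d$ for $d\geq0$. By that proposition, all degrees of $R/I_Z$ lie in $b\bZ$. Thus $\mu_b$ acts trivially on $Z$, and $\bG_m/\mu_b$ acts freely on $Z^\circ$ by \eqref{eq:stab}. So $Z^\circ$ is the $\bG_m$-bundle of an ample line bundle $L$ on an integral projective curve. Riemann--Roch gives $h_Z(b)-h_Z(0)=\deg L>0$, a contradiction.
\end{proof}

\section{Proofs}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:list}.

\subsection{Cones with small stabilizers}

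\begin{prop}\label{prop:hyp}
Let $C$ be a four-dimensional Gorenstein klt cone with $M=\bZ$ and canonical degree $2b$, satisfying \eqref{eq:stab}. Suppose there is a nonzero $f\in R_d$, with $0<d<b$, whose divisor is reduced. Then $o\in C$ is a hypersurface singularity.
\end{prop}

\begin{proof}
Let $\fa$ be as in Proposition \ref{prop:nonvanishing}, and let $c\in(0,\infty]$ be its log canonical threshold on $C^\circ$. If $c\leq1$, that proposition shows that every divisor computing $c$ is a prime divisor $D$ on $C$. As $f\in\fa$ has reduced divisor, we then have $\ord_D(\fa)=\ord_D(f)=1$ and $c=1$. Consequently, every trivial or divisorial valuation $v$ with center on $C^\circ$ satisfies
\begin{equation}\label{eq:dichotomy}
A(v)>v(\fa)\qquad\text{or}\qquad A(v)=v(\fa)=v(f).
\end{equation}

Take a $\bG_m$-equivariant log resolution of $(C,\fm)$, and let $F$ be a prime divisor on it lying over $o$. Then $\ord_F$ is invariant. Let $\tau>0$ be the minimum of $\ord_F(u)/\deg u$ over a finite set of homogeneous algebra generators $u\in\fm$ of $R$, and put $v=(\ord_F)^{-\tau}$. By Lemma \ref{lem:twist}, $v$ is trivial or divisorial. It is non-negative on $R$ and vanishes on one of the generators. So its center $W$ is an invariant subvariety that meets $C^\circ$, and
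\[
A(\ord_F)=A(v)+2b\tau.
\]

For homogeneous $u\notin I_W$ we have $\tau\deg u=\ord_F(u)\in\bZ$. The greatest common divisor $k$ of the degrees of these $u$ is the order of the stabilizer of a general point of $W$. Hence $k\tau$ is a positive integer, and $b\tau\geq k\tau\geq1$.

Since $\fa$ is generated in degrees at most $b$, we have $\ord_F(\fm)\leq v(\fa)+b\tau$. We also have $\ord_F(\fm)\leq\ord_F(f)<v(f)+b\tau$. In both cases of \eqref{eq:dichotomy} it follows that $\ord_F(\fm)<A(v)+b\tau$. Therefore
\[
A(\ord_F)-\ord_F(\fm)>b\tau\geq1,
\]
and Lemma \ref{lem:section} applies.
\end{proof}

\subsection{K-semistable cones}

We return to real gradings. Let $\fp\subset R$ be a homogeneous prime with $\dim R/\fp=1$. Inverting the nonzero homogeneous elements of $R/\fp$ gives a Laurent polynomial ring $\bC[t^{\pm1}]$ with $\deg t>0$, and we put $m(\fp)=\deg t$. The group $m(\fp)\bZ$ is generated by the degrees of some members of a fixed finite set of homogeneous generators of $R$. So only finitely many numbers $m(\fp)$ occur.

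Part (1) below is a form of the index bound in \cite{Han26}. We prove it by the jet count used for isolated cones in \cite{OAI26a}.

\begin{prop}\label{prop:Kss}
Let $C$ be a four-dimensional Gorenstein klt cone of canonical degree $r$. Assume that $\wt$ computes $\hvol(o,C)$ and that $\hvol(o,C)\geq128$.
\begin{enumerate}
\item We have $m(\fp)\leq r/2$ for every $\fp$ as above.
\item Every nonzero $f\in R_d$ with $0<d<r/2$ has reduced divisor.
\end{enumerate}
\end{prop}

\begin{proof}
Put $V=\vol(\wt)$, so that $\hvol(o,C)=r^4V$. For an invariant divisorial valuation $v$ with center on $C$ and $s>0$, the twist $v_s=(sv)^1$ is centered at $o$. By Lemma \ref{lem:twist} and the minimality of $\wt$,
\begin{equation}\label{eq:min}
r^4V\leq(r+sA(v))^4\vol(v_s).
\end{equation}

(1) Write $m=m(\fp)$, and let $P\neq o$ be a closed point of the curve defined by $\fp$. Choose a one-parameter subgroup of $T$ that grades $R$ positively, and a homogeneous $u\in\fm$ with $u(P)=1$. For $S=\{u=1\}$, the action map $\bG_m\times S\to C$ is \'etale and sends $\bG_m\times\{P\}$ onto the orbit of $P$. As $o$ lies in the closure of this orbit, Theorem \ref{thm:basic} and the remark after it give
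\[
\tfrac{256}{27}\,\hvol(P,S)=\hvol(P,C)\geq128.
\]
So $\hvol(P,S)\geq\frac{27}{2}$. By Theorem \ref{thm:threefold}, $P\in S$ is smooth or a double point of rank at least $3$. Hence the $\fp$-adic order on $R_\fp$ is an invariant divisorial valuation $v$. If $e$ is the multiplicity of $R_\fp$, then $(A(v),e)$ is $(3,1)$ or $(2,2)$. In both cases $A(v)^3e\leq27$.

The graded module $R/\fp^{(k)}$ embeds in its homogeneous localization at $\fp$. The latter has a filtration by $\ell(R_\fp/\fp^kR_\fp)$ shifted copies of $\bC[t^{\pm1}]$. So for every half-open interval $J$ of length $m$,
\begin{equation}\label{eq:jets}
\sum_{d\in J}\dim(R/\fp^{(k)})_d\leq\ell(R_\fp/\fp^kR_\fp)=\tfrac e6k^3+O(k^2).
\end{equation}
Put $\kappa=(mV/e)^{1/3}$ and $\sigma=(1+s\kappa)^{-1}$. The ideal $\{v_s\geq\lambda\}$ contains $R_d\cap\fp^{(k)}$ whenever $d+sk\geq\lambda$. To bound its colength, count all of $R_d$ for $d\leq\sigma\lambda$, and use \eqref{eq:jets} for $\sigma\lambda<d<\lambda$. This gives
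\[
\vol(v_s)\leq V\sigma^4+\frac{4e}{m}\int_\sigma^1\Bigl(\frac{1-y}{s}\Bigr)^3dy=\frac{V}{(1+s\kappa)^3}.
\]
Substituting in \eqref{eq:min} and comparing first order terms at $s=0$, we get $3\kappa\leq4A(v)/r$. Thus $mr^3V\leq\frac{64}{27}A(v)^3e\leq64$. Since $r^4V\geq128$, we obtain $m\leq r/2$.

(2) Suppose $\ord_D(f)\geq2$ for a prime divisor $D\subset C$. Then $v=\ord_D$ is invariant. Let $U$ be a graded complement of $fR$ in $R$, so that $R=\bigoplus_{i\geq0}f^iU$. For homogeneous $u\in U$ we have $v_s(f^iu)\geq i(d+2s)+\deg u$. So $\vol(v_s)$ is at most the volume of the graded ring $(R/f)[y]$ with $\deg y=d+2s$, which is $Vd/(d+2s)$. Comparing first order terms in \eqref{eq:min} gives $2/d\leq4/r$, contrary to $d<r/2$.
\end{proof}

\begin{prop}\label{prop:cone}
Let $C$ be as in Proposition \ref{prop:Kss}. Then $o\in C$ is a hypersurface singularity or is of type $\frac12(1,1,1,1)$.
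\end{prop}

\begin{proof}
Rescale the grading so that $r=2$. The homomorphisms $\eta:M\to\bQ$ with $\eta(2)=2$ are dense among the real-valued ones with this property. Note that $\eta(1)=1$ if $1\in M$. Because $R$ is finitely generated, the degrees occurring in $R$ form a closed discrete set, and $\eta(d)/d\to1$ uniformly over the positive ones as $\eta$ tends to the inclusion $M\subset\bR$. Using Proposition \ref{prop:Kss}(1), we can therefore choose $\eta$ with the following properties.
\begin{enumerate}
\item[(i)] $\eta$ is positive on the positive degrees of $R$, and $0<\eta(m(\fp))\leq1$ for every $\fp$.
\item[(ii)] A degree $d$ of $R$ satisfies $\eta(d)<1$ exactly when $d<1$.
\item[(iii)] If some degree of $R$ is not an integer, then $\eta(d)\notin\bZ$ for some degree $d$ of $R$.
\end{enumerate}
Choose a positive integer $b$ with $b\eta(M)\subset\bZ$. Then $b\eta$ defines a $\bZ$-grading of canonical degree $2b$.

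This grading satisfies \eqref{eq:stab}. Indeed, suppose $\mu_k$ fixes a point of $C^\circ$. Its fixed locus is closed and $T$-invariant. By Borel's fixed point theorem, applied to the $\Proj$ of this locus, it contains a $T$-invariant curve, defined by some $\fp$. Then $k$ divides $b\eta(m(\fp))$, so $k\leq b$ by (i). We may now apply Proposition \ref{prop:nonvanishing}(1).

\smallskip
\textbf{Case 1.} \emph{The $\bZ$-grading has a degree strictly between $0$ and $b$.}

By (ii), the original grading has a nonzero homogeneous element $f$ of degree in $(0,1)$. Its divisor is reduced by Proposition \ref{prop:Kss}(2), and its new degree lies in $(0,b)$. Hence $o\in C$ is a hypersurface singularity by Proposition \ref{prop:hyp}.

\smallskip
\textbf{Case 2.} \emph{All degrees of the $\bZ$-grading lie in $b\bZ$.}

By (iii), the original degrees are integers, so $\eta$ fixes them. By \eqref{eq:stab}, the original grading defines a free $\bG_m$-action on $C^\circ$. Thus $C$ is the cone over a $\bQ$-Fano threefold $Y$ with respect to an ample line bundle $L$ such that $-K_Y\sim2L$. Since $\wt$ is a minimizer, $Y$ is K-semistable \cite{Li17}. Moreover $16L^3=\hvol(o,C)\geq128$, so $(-K_Y)^3\geq64$. The only K-semistable $\bQ$-Fano threefold of volume at least $64$ is $\bP^3$ \cite[Theorem 36]{Liu18}. Hence $(Y,L)\cong(\bP^3,\cO(2))$, and $C$ is of type $\frac12(1,1,1,1)$.
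\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two quotient singularities have local volume $128$ by Theorem \ref{thm:basic}, and their embedding dimensions are $10$ and $7$. Conversely, suppose that $x\in X$ is not a hypersurface singularity and $\hvol(x,X)\geq128$.

If $K_X$ is not Cartier at $x$, then Theorem \ref{thm:basic}(1) and (2) show that the index one cover is smooth and has degree two. The covering involution fixes no divisor and has determinant $-1$. So $x\in X$ is of type $\frac12(1,1,1,0)$.

If $K_X$ is Cartier at $x$, the stable degeneration $C$ is Gorenstein and is not a hypersurface. By Proposition \ref{prop:cone} it is of type $\frac12(1,1,1,1)$. Isolated quotient singularities of dimension at least three are rigid \cite{Sch71}, so the singular point $x\in X$ is of the same type.
\end{proof}

\subsection{Hypersurface singularities}

Put $q=x_1^2+x_2^2+x_3^2$. Setting $y=z=0$ in \eqref{eq:cA1} gives a surface $A_1$-singularity, which has local volume $2$. By inversion of adjunction and Theorem \ref{thm:basic}(4), every singularity \eqref{eq:cA1} is klt and has local volume at least $128$. For the weights $(1,1,1,\alpha,\beta)$ and $D=2$, the bound in Proposition \ref{prop:weights} is
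\[
\Phi(\alpha,\beta)=\frac{2(1+\alpha+\beta)^4}{\alpha\beta}.
\]

\begin{prop}\label{prop:cubic}
Let $g(y,z)$ be a nonzero cubic form and $X=\{q+g=0\}\subset\bA^5$. Then $\hvol(0,X)$ is at least the value listed for $g$ in Theorem \ref{thm:list}.
\end{prop}

\begin{proof}
Let $v$ compute $\hvol(0,X)$. By uniqueness, $v$ is invariant under $SO(3)$ and under the grading with $\deg x_i=3$ and $\deg y=\deg z=2$. In particular $v$ is constant on the nonzero linear forms in the $x_i$, and we normalize this value to be $1$.

By Proposition \ref{prop:cone} and the rigidity of $\frac12(1,1,1,1)$, the stable degeneration $C$ is a hypersurface. So its coordinate ring is generated by the $v$-initial forms of five homogeneous elements of $\bC[X]$. The homogeneous pieces of $\bC[X]$ are finite dimensional. Successively subtracting polynomials with the same initial form therefore shows that these five elements generate $\bC[X]$, and that the filtration of $v$ is induced by a weight filtration of the polynomial ring on them. Their degrees must be $3,3,3,2,2$, so they are linear forms.

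After a linear change of $(y,z)$, it follows that $C$ is defined by the initial form of $q+g$ for some weights $(1,1,1,\alpha,\beta)$ with $\alpha\geq\beta>0$. This initial form is irreducible, so it is not a binary cubic. Hence it contains $q$, and every monomial of $g$ has weight at least $2$. The cone $C$ has canonical degree $1+\alpha+\beta$ and $\vol(\wt)=2/(\alpha\beta)$. Thus $\hvol(0,X)=\Phi(\alpha,\beta)$.

Let $k$ be the largest multiplicity of a linear factor of $g$. Then $g$ contains a monomial $y^iz^{3-i}$ with $i\leq k$, and so
\begin{equation}\label{eq:halfplane}
k\alpha+(3-k)\beta\geq2.
\end{equation}
If $k=1$, then $s=\alpha+\beta\geq\frac23(\alpha+2\beta)\geq\frac43$, and $\Phi\geq8(1+s)^4/s^2\geq\frac{2401}{18}$.

For $k=2,3$, note that $\Phi$ is proper on the open quadrant, and that its only critical point $(\frac12,\frac12)$ violates \eqref{eq:halfplane}. So the minimum of $\Phi$ subject to \eqref{eq:halfplane} is attained where equality holds. For $k=2$, the restriction to this line is $(3-\alpha)^4/(\alpha(1-\alpha))$. It is smallest when $2\alpha^2+3\alpha-3=0$, with value $\frac{117+165\sqrt{33}}{8}$. For $k=3$, the restriction is $3(\frac53+\beta)^4/\beta$. It is smallest at $\beta=\frac59$, with value $\frac{32000}{243}$.
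\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
We have seen that all the listed singularities have local volume at least $128$. For the converse, Theorem \ref{thm:main} reduces us to a singular point of a hypersurface. We use Proposition \ref{prop:weights}. As $X$ is klt, the multiplicity is at most $4$. If it is $3$ or $4$, equal weights give $\hvol(x,X)\leq48$. For a double point, split off the quadratic part by the Morse lemma. If its rank is $1$, the weights $(3,2,2,2,2)$ give the bound $\frac{625}{8}$. If its rank is $2$, the weights $(3,3,2,2,2)$ give the bound $108$. So the rank is at least $3$, and the equation has the form \eqref{eq:cA1}.

It remains to compute the volumes. In each row of the table, all monomials of $g$ have $(\alpha,\beta)$-weight at least $2$. So $\hvol(x,X)\leq\Phi(\alpha,\beta)$, which is the listed value. Equality is known in type (a) \cite{LL19} and was shown above in type (f). In type (b), the section $z=0$ is a threefold ordinary double point, of local volume $16$ \cite{LL19}, and Theorem \ref{thm:basic}(4) gives equality.

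For types (c), (d) and (e), choose algebraic coordinates that agree with the analytic ones to high order. The weights $(3,3,3,2,2)$ define a flat degeneration of $x\in X$ to $\{q+g_3=0\}$, where $g_3$ is the cubic part of $g$. Equality follows from Theorem \ref{thm:basic}(3) and Proposition \ref{prop:cubic}.

Finally, in each row the initial form of $q+g$ for the weights $(1,1,1,\alpha,\beta)$ is again of the form \eqref{eq:cA1}, so it is irreducible. These weights therefore induce a valuation on $X$. Its volume is $2/(\alpha\beta)$, and its log discrepancy is $1+\alpha+\beta$ by adjunction. Hence it is the minimizer, and the initial form defines the stable degeneration.
\end{proof}

\section{Applications and examples}

\begin{proof}[Proof of Theorem \ref{thm:SE}]
The metric cone $C$ over $\Sigma$, graded by the Reeb field, is a klt cone that is smooth away from $o$. The valuation $\wt$ computes its local volume, and $\Vol(\Sigma)/\Vol(S^7)=\hvol(o,C)/256$; see \cite{MSY08, LL19, LX18}. In particular, $C$ is its own stable degeneration.

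We go through the list in Theorem \ref{thm:list}. The singularity $\frac12(1,1,1,0)$ is not isolated, and neither is the stable degeneration $q+y^2z=0$ of type (d). In types (b), (e) and (f) we have $4\beta=1+\alpha+\beta$, so $C$ would carry a function whose degree is a quarter of the canonical degree. Such a function gives a Laplace eigenfunction on $\Sigma$ with eigenvalue $7$. By Obata's theorem this forces $\Sigma=S^7$ (see \cite{GMSY07}), which has the wrong volume.

What remains are $\bA^4$, its quotient by $\pm1$, and the cones $q+yz=0$ and $q+y^3+z^3=0$, each with its natural grading. The first three are the cones over $S^7$, $\bR\bP^7$ and $SO(5)/SO(3)$. By \cite{LST25}, the link of $\sum_{i=0}^4z_i^{a_i}=0$, with all $a_i\geq2$, is Sasaki--Einstein if $1<\sum1/a_i<1+4/\max a_i$. This holds for $(2,2,2,3,3)$, since $\frac{13}{6}<\frac73$. The graded cone determines the Sasaki--Einstein metric up to isometry \cite{NS12}, and the volumes are read off from Theorem \ref{thm:list}.
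\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
By \cite{Liu18}, every closed point satisfies $\hvol(x,X)\geq\frac{256}{625}(-K_X)^4$. In (1) this exceeds $128$. In (2) it exceeds $\frac{2401}{18}$ and $\frac{4096}{27}$, respectively. In (3) it exceeds $64$, so the index one cover has local volume greater than $128$ by Theorem \ref{thm:basic}(2). Each assertion now follows from Theorem \ref{thm:list}.
\end{proof}

\begin{expl}\label{expl:sharp}
Let $X$ be the quotient of $\bP^4$ by the involution that changes the signs of three coordinates. The quotient map is quasi-\'etale, so the Fubini--Study metric descends to a K\"ahler--Einstein metric. Thus $X$ is K-polystable, of volume $\frac{625}{2}$. It has a curve of singularities of type $\frac12(1,1,1,0)$, so the bound in Theorem \ref{thm:Fano}(1) cannot be lowered.
\end{expl}

Our argument uses the dimension in an essential way. In dimension $n$, the stabilizer bound at volume $n^n/2$ reads $r\geq\frac n2m$, while Proposition \ref{prop:Poisson} for the whole cone needs $r\geq(n-2)m$. The statement itself must also change for large $n$. The cone over a smooth intersection of two quadrics has local volume $4(n-2)^n$, which eventually exceeds $n^n/2$.

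\begin{que}
Is every $n$-dimensional klt singularity of local volume greater than $n^n/2$ a local complete intersection?
\end{que}

\end{document}
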